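\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\rU}{\mathrm U}
\newcommand{\rH}{\mathrm H}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{Cauchy-horizon flux coefficients\\ beyond the reduced Polyakov model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the coefficient $C_-$ of the $V_-^{-2}$ divergence of the
four-dimensional stress tensor of a massless scalar field at the
Reissner--Nordstr\"om Cauchy horizon. We show that the known renormalized mode
sum factorizes exactly. In the Unruh state each mode contributes its exterior
greybody factor times the difference between an interior reflection
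coefficient and the Planck factor of the inner horizon. Omitting scattering and
all higher multipoles gives the reduced Polyakov value $-1/(48\pi)$. For the
full sum we prove that $C_-\sim c_*r_+/r_-$ at small charge, with $c_*>0$, in
both the Unruh and Hartle--Hawking states. The Polyakov value then has the
wrong sign and the wrong order of magnitude. Near extremality the two
coefficients behave as $-\delta^2/(120\pi)$ and $-2\delta^3/(15\pi)$, where
$\delta^2=1-Q^2/M^2$. Each therefore vanishes at some nonextremal charge. By
contrast, the two-temperature state that cancels the Polyakov coefficient has a
strictly positive coefficient at every charge. The factorization also holds for
Kerr black holes.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The inner horizon of a charged or rotating black hole limits the region that
initial data determine. Classical perturbations are blueshifted there and
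produce mass inflation \cite{PI}. Quantum fields produce a stronger divergence
\cite{BD}. If the Eddington--Finkelstein component $\langle T_{vv}\rangle$ has
a nonzero limit at $r=r_-$, then in the regular coordinate
$V_-=-e^{-\kappa_-v}$ one has
\begin{equation}
4\pi r_-^2\langle T_{V_-V_-}\rangle\sim\frac{C_-}{V_-^2},
\qquad
C_-=\frac{4\pi r_-^2}{\kappa_-^2}\lim_{r\to r_-}\langle T_{vv}\rangle .
\label{eq:Cdef}
\end{equation}
The sign of $C_-$ decides whether this term focuses or defocuses light rays
that approach the horizon.

Easson \cite{Easson} computed $C_-$ in the stationary reduced Polyakov model.
For one scalar field with incoming flux $t_v$ the result is
\begin{equation}
C_-^{\rm P}=\frac{t_v}{\kappa_-^2}-\frac1{48\pi}.
\label{eq:Polyakov}
\end{equation}
This is negative at every charge in the Unruh and Hartle--Hawking states, and
it vanishes when the incoming radiation has the inner-horizon temperature. The
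effects of scattering and of higher multipoles were left as an undetermined
additive term. Here we include them, for a minimally coupled massless scalar
field on the asymptotically flat Reissner--Nordstr\"om background.

Our first result is the four-dimensional replacement for \eqref{eq:Polyakov},
\begin{equation}
C_-=\frac1{2\pi\kappa_-^2}\sum_{l=0}^\infty(2l+1)\int_0^\infty d\omega\,\omega\,
\T_{\omega l}\left[|A_{\omega l}|^2+\bigl(1+|A_{\omega l}|^2\bigr)n_{\rm in}
-\frac1{e^{2\pi\omega/\kappa_-}-1}\right].
\label{eq:main}
\end{equation}
Here $\T$ is the exterior greybody factor, $A$ is the interior reflection
amplitude, and $n_{\rm in}$ is the occupation number of the incoming modes. No
scattering phase appears. Our second result is that the Unruh and
Hartle--Hawking coefficients grow like $c_*r_+/r_-$ at small charge, with a
constant $c_*$ that we prove to be positive. Both are negative near
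extremality, and so both pass through zero.

The closest earlier work is that of Zilberman, Levi and Ori \cite{ZLO}, whose
renormalized mode sum is our starting point. They evaluated it numerically and
observed exponential convergence, rapid growth at small charge, and a change of
sign at $Q/M\simeq0.9650$ (Unruh) and $0.9675$ (Hartle--Hawking). Zilberman and
Ori \cite{ZO} derived the near-extremal Unruh asymptotics, and obtained the
Hartle--Hawking asymptotics only numerically. Related calculations treat Kerr
black holes \cite{ZCOO,AZCO}, massive fields \cite{CPT}, and the
four-dimensional anomaly action \cite{ANL}. With a positive cosmological
constant the leading coefficient is independent of the state \cite{HWZ,HK}, and
its sign has been studied numerically \cite{HKZ}. To our knowledge, the
factorization \eqref{eq:main}, the small-charge law, the near-extremal
Hartle--Hawking constant, and the proofs of convergence and of the sign change
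are new.

Several of our tools are borrowed. The relation between black-hole scattering
and monodromy is developed in \cite{CLMR}. The region $r<0$ was used in
\cite{ZCOO} to construct a subtraction state. The Laplace transform below is of
the kind introduced by Whiting for mode stability \cite{Whiting,CT}, and the
positivity argument adapts Weyl--Titchmarsh theory \cite{LS} to the angular
eigenvalue.

Section~\ref{sec:modes} states the mode sum, and section~\ref{sec:coefficient}
factorizes it. Section~\ref{sec:dual} expresses both factors through one real
function and proves convergence. Sections~\ref{sec:small} and
\ref{sec:extremal} treat the two ends of the charge range.
Section~\ref{sec:states} draws the consequences for cancellation, and
section~\ref{sec:scope} covers rotation and the limits of the analysis. The
appendices contain the integral transform and the mode estimates.

\section{Four-dimensional mode sum}
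\label{sec:modes}

We set $G=\hbar=1$. The metric function is $f=\Delta/r^2$, where
$\Delta=(r-r_+)(r-r_-)$, $r_++r_-=2M$, $r_+r_-=Q^2$ and $0<r_-<r_+$. We write
\begin{equation}
d=r_+-r_-,\qquad q=\frac{r_-}{r_+},\qquad \kappa_\pm=\frac{d}{2r_\pm^2},
\end{equation}
and in every region we use the tortoise coordinate
\begin{equation}
r_*=r+\frac{\ln|r-r_+|}{2\kappa_+}-\frac{\ln|r-r_-|}{2\kappa_-}.
\label{eq:tortoise}
\end{equation}
A mode $e^{-i\omega t}Y_{lm}R(r)$ with $\omega>0$ satisfies
\begin{equation}
(\Delta R')'+\left(\frac{\omega^2r^4}{\Delta}-\lambda\right)R=0,
\qquad \lambda=l(l+1).
\label{eq:radial}
\end{equation}
Equivalently, $\psi=rR$ solves the Schr\"odinger equation in $r_*$ with energy
$\omega^2$ and potential $V_l=f(\lambda/r^2+f'/r)$. The exterior ``up''
solution and the interior solution are fixed by
\begin{align}
\psi^{\rm up}&\simeq e^{i\omega r_*}+\rho\,e^{-i\omega r_*}\quad(r\to r_+),
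&\psi^{\rm up}&\simeq\tau\,e^{i\omega r_*}\quad(r\to\infty),\\
\psi^{\rm int}&\simeq e^{-i\omega r_*}\quad(r\to r_+),
&\psi^{\rm int}&\simeq Ae^{i\omega r_*}+Be^{-i\omega r_*}\quad(r\to r_-).
\end{align}
The Wronskian relations are $\T:=|\tau|^2=1-|\rho|^2$ and $|B|^2-|A|^2=1$.
We abbreviate
\begin{equation}
a=\frac{\pi\omega}{\kappa_+},\qquad b=\frac{\pi\omega}{\kappa_-}=q^2a,\qquad
n_+=\frac1{e^{2a}-1},\qquad n_-=\frac1{e^{2b}-1}.
\end{equation}
Note that $a-b=4\pi M\omega$ and $n_->n_+$.

Our one input from quantum field theory is the renormalized flux of
\cite[eqs.~(9)--(13)]{ZLO}. In the normalization \eqref{eq:Cdef} it reads
\begin{equation}
C_-=\frac1{2\pi^3}\sum_{l=0}^\infty(2l+1)\int_0^\infty b\,g\,db,
\label{eq:modesum}
\end{equation}
where, for the Hartle--Hawking and Unruh states respectively,
\begin{align}
g^\rH&=|A|^2\coth a+\re(\rho AB)\csch a+n_+-n_-,
\label{eq:gH}\\
g^\rU&=g^\rH-n_+\T|B|^2.
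\label{eq:gU}
\end{align}
The subtraction constant $(\kappa_-^2-\kappa_+^2)/(24\pi r_-^2)$ of \cite{ZLO}
appears here as the term $n_+-n_-$, by means of
$\int_0^\infty\omega n_\pm\,d\omega=\kappa_\pm^2/24$.

A quantum sent in from past null infinity crosses the event horizon with
probability $\T$. Its $v$-dependent part then reaches $r_-$ with the further
amplitude $B$. Populating the incoming modes of the Unruh state with occupation
numbers $n_{\rm in}(\omega,l)\ge0$ therefore gives
\begin{equation}
g=g^\rU+n_{\rm in}\T|B|^2 .
\label{eq:gin}
\end{equation}
Equation \eqref{eq:gU} is the case $n_{\rm in}=n_+$.

\section{Inner-horizon coefficient}
\label{sec:coefficient}

The interference term in \eqref{eq:gH} involves the phases of both scattering
problems. We eliminate it by continuing the up mode along the whole real $r$
axis. This is possible because $r=0$ is an ordinary point of
\eqref{eq:radial}.

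\paragraph{Lemma 1: exterior--interior identity.}
For all $\omega>0$ and all $l$,
\begin{equation}
\bigl|e^{a/2}\rho B+e^{-a/2}\bar A\bigr|^2=2(1+n_-)|\rho|^2\sinh a .
\label{eq:identity}
\end{equation}

\paragraph{Proof.}
Let $x(r)$ be the analytic continuation of $r_*$ from $r>r_+$ to the plane cut
along $(-\infty,r_+]$. Continue $R^{\rm up}=\psi^{\rm up}/r$ into the upper
half-plane, where it is the solution that decays at infinity. Its asymptotic
form $\tau e^{i\omega x}/r$ holds throughout $0\le\arg r\le\pi$
\cite[ch.~7]{Olver}.

Equation \eqref{eq:radial} has real coefficients. The current
\begin{equation}
J=\omega^{-1}\Delta\im(\bar RR')=\omega^{-1}\im(\bar\psi\,d\psi/dr_*)
\end{equation}
of the boundary values is therefore constant on each of the three real
intervals cut out by $r_\pm$.

On $r<r_-$ we have $\im x=2\pi M$. Evaluation at $r\to-\infty$ gives
$J=e^{b-a}\T$ on that interval.

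On $r_-<r<r_+$ we have $\im x=\pi/(2\kappa_+)$, so the continued solution is
$e^{-a/2}\overline{\psi^{\rm int}}+e^{a/2}\rho\,\psi^{\rm int}$. Near $r_-$ it
has the form $\nu_+e^{i\omega r_*}+\nu_-e^{-i\omega r_*}$, with
$\nu_-=e^{a/2}\rho B+e^{-a/2}\bar A$. Evaluating $J$ at both ends of the
interval gives
\begin{equation}
|\nu_+|^2-|\nu_-|^2=e^{-a}-e^a|\rho|^2.
\label{eq:J2}
\end{equation}
Passing above $r_-$ multiplies $\nu_\pm$ by $e^{\pm b/2}$. The current on
$r<r_-$ thus also satisfies
\begin{equation}
e^b|\nu_+|^2-e^{-b}|\nu_-|^2=e^{b-a}(1-|\rho|^2).
\label{eq:J3}
\end{equation}
Multiplying \eqref{eq:J3} by $e^{-b}$ and subtracting \eqref{eq:J2} gives
$(1-e^{-2b})|\nu_-|^2=2|\rho|^2\sinh a$, which is \eqref{eq:identity}.
$\square$

\paragraph{Proposition 1: factorized coefficient.}
For every nonextremal charge and every mode,
\begin{equation}
g^\rU=\T\bigl(|A|^2-n_-\bigr),\qquad
g^\rH=\T\bigl[(1+n_+)|A|^2+n_+-n_-\bigr].
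\label{eq:factor}
\end{equation}
For general incoming occupation numbers the coefficient is \eqref{eq:main}.

\paragraph{Proof.}
Expand \eqref{eq:identity} and divide by $2\sinh a$. This gives
\begin{equation}
\re(\rho AB)\csch a=|\rho|^2\bigl[1+n_--(1+n_+)|B|^2\bigr]-n_+|A|^2.
\end{equation}
Substitution in \eqref{eq:gH}, with $\coth a=1+2n_+$ and $|B|^2=1+|A|^2$,
yields
\begin{equation}
g^\rH=(1-|\rho|^2)\bigl[(1+n_+)|B|^2-1-n_-\bigr].
\label{eq:gHB}
\end{equation}
The claims now follow from \eqref{eq:gU} and \eqref{eq:gin}. $\square$

\medskip
If one keeps only $l=0$ and sets $\T=1$ and $A=0$, then \eqref{eq:main} becomes
\eqref{eq:Polyakov}, with $t_v=\int\omega n_{\rm in}\,d\omega/(2\pi)$. The
negative Polyakov term survives in four dimensions, weighted by the greybody
factor. It competes with the positive term $|A|^2$, which describes particle
creation between the horizons.

\section{Dual radial equation}
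\label{sec:dual}

To compare $|A|^2$ with $n_-$ we pass to a Laplace-dual equation, in which the
Planck factors become explicit. Put
\begin{equation}
k=\omega d,\qquad z_0=\frac{4q}{(1-q)^2},\qquad
\eta=2M\omega=k\sqrt{1+z_0},\qquad p(z)=z(z+1).
\end{equation}
Let $\phi$ be the solution of
\begin{equation}
(p\phi')'+\left[\frac{k^2z^2(z-z_0)}{z+1}-\lambda\right]\phi=0
\label{eq:dual}
\end{equation}
that is regular at $z=0$, with $\phi(0)=1$. It is real on $z>-1$. With
$\chi=z\phi$ and a dot denoting $\frac{z+1}{z}\frac{d}{dz}$, the equation
becomes
\begin{equation}
\ddot\chi+W\chi=0,\qquad
W=k^2\Bigl(1-\frac{z_0}{z}\Bigr)-\lambda\frac{z+1}{z^3}+\frac{z+1}{z^4}.
\label{eq:W}
\end{equation}
The energy $E=\dot\chi^2+W\chi^2$ obeys
\begin{equation}
E'=W'\chi^2,\qquad (E/W)'=-W'\dot\chi^2/W^2 .
\label{eq:Eprime}
\end{equation}
The function $W$ tends monotonically to $\eta^2$ as $z\to-1$, and it is
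eventually monotone with limit $k^2$ as $z\to\infty$. Hence the limits
\begin{equation}
X=\frac\pi\eta\lim_{z\to-1}E,\qquad Z=\frac\pi k\lim_{z\to\infty}E
\end{equation}
exist and are strictly positive.

\paragraph{Lemma 2: dual representation.}
The two scattering probabilities are
\begin{equation}
|A|^2=(n_--n_+)X,\qquad \T=\frac1{1+n_+Z}.
\label{eq:XZ}
\end{equation}

\medskip\noindent
The proof is in appendix~\ref{app:transform}. For the estimates we introduce
\begin{equation}
L=\lambda z_0,\qquad \epsilon=kz_0^2=\frac{8b}{\pi(1-q)^2},\qquad
P=P_l(1+2z_0),
\end{equation}
where $P_l$ is the Legendre polynomial.

\paragraph{Lemma 3: mode bounds.}
The following hold for all $0<q<1$ and $\omega>0$.
\begin{enumerate}
\item[(i)] For $-1<z<0$, one has $\pi\eta E/W\le X\le\pi E/\eta$.
\item[(ii)] For $0<s\le\frac12$, one has
$\eta X\le\pi\bigl[3s^{-2}+2k^2s(s+z_0)+2\lambda s^{-1}\bigr]$.
If $l=0$, then $X\le\pi\eta$.
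\item[(iii)] If $L\ge\frac32$, then $Z\ge P^2/b$.
If $l\ge1$ and $k\le1$, then $Z\ge\pi/k$.
\item[(iv)] For $l=0$, the ratio $\T/(4\omega^2r_+^2)$ is bounded and tends to
$1$ as $\omega r_+\to0$, both uniformly in $q$. For any $l$,
$\T^{-1/2}\le\exp[(\lambda+1)/(\omega r_+)]$.
\end{enumerate}
The proof is in appendix~\ref{app:bounds}. The next bound remains uniform as
the charge tends to zero, which is what section~\ref{sec:small} requires.

\paragraph{Proposition 2: convergence.}
Fix $q_1<1$. For $0<q\le q_1$, and for $g=g^\rU$ or $g=g^\rH$,
\begin{equation}
b\,|g|\lesssim\frac{1+L}{P}\,\frac{e^{-b/2}}{\sqrt b}
\lesssim\frac1{(1+L)^3}\,\frac{e^{-b/2}}{\sqrt b},
\label{eq:majorant}
\end{equation}
with constants that depend only on $q_1$. The sum \eqref{eq:modesum} converges
exponentially in $l$, and $C_-^\rU$ and $C_-^\rH$ are continuous on $0<q<1$.

\paragraph{Proof.}
For $q\le q_1$ we have $\epsilon\asymp b$, $a\asymp k\asymp\omega r_+$ and
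$k\gtrsim b$. Take $s=\frac12(1+k)^{-1/2}$ in Lemma~3(ii) and use $\eta\ge k$.
This gives
\begin{equation}
\frac{k}{1+k}X\lesssim1+\sqrt\epsilon+\frac L{\sqrt\epsilon}\lesssim Y,
\qquad Y:=\frac{(1+L)(1+b)}{\sqrt b}.
\end{equation}
The quantity $\U=(1+n_+)\T$ satisfies $\U\lesssim k/(1+k)$. For $k\ge1$ this
holds because $a\ge2\pi k$. For $k\le1$ and $l=0$ it follows from Lemma~3(iv).
For $k\le1$ and $l\ge1$ it follows from $\U\le e^{2a}/Z$ and Lemma~3(iii).
Lemma~2 then gives
\begin{equation}
\U|A|^2\lesssim n_-Y,\qquad |A|^2\lesssim n_-Y(1+b^{-1}).
\label{eq:Abounds}
\end{equation}
We also use the expansion
\begin{equation}
P=\sum_{j=0}^l\frac{z_0^j}{(j!)^2}\prod_{i=0}^{j-1}\bigl[\lambda-i(i+1)\bigr],
\label{eq:Pseries}
\end{equation}
whose terms are positive.

Suppose first that $L<\frac32$. Then $P\le\sum_jL^j/(j!)^2\lesssim1$. By
\eqref{eq:factor}, $-n_-\le g\le\U|A|^2$. The first inequality in
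\eqref{eq:majorant} now follows from \eqref{eq:Abounds}.

Suppose next that $L\ge\frac32$, and put $c^2=(1+n_-)/(1+n_+)$. Equation
\eqref{eq:identity} states that $|B+e^{-a}\bar A/\rho|=c$. By Lemma~2,
$e^{-2a}/|\rho|^2=1/(\U Z)$, so
\begin{equation}
\bigl||B|-c\bigr|\le\frac{|A|}{\sqrt{\U Z}}.
\end{equation}
Equation \eqref{eq:gHB} reads $g^\rH=\U(|B|^2-c^2)$, and
$n_+\T\le\min(n_-,1/Z)$. Therefore
\begin{equation}
|g^\rH|\le2c\sqrt{\frac{\U|A|^2}Z}+\frac{|A|^2}Z,\qquad
0\le g^\rH-g^\rU\le\sqrt{\frac{n_-}Z}+\frac{|A|^2}Z .
\end{equation}
Insert \eqref{eq:Abounds}, $Z\ge P^2/b$ and $c\sqrt{n_-}\le1/(2\sinh b)$. For
both states we obtain
\begin{equation}
|g|\lesssim\frac{\sqrt{bY}}{P\sinh b}+\frac{(1+b)\,n_-Y}{P^2},
\end{equation}
which again gives the first inequality in \eqref{eq:majorant}.

The terms $j=0$ and $j=4$ of \eqref{eq:Pseries} show that $P\gtrsim(1+L)^4$ for
$l\ge4$. For $l\le3$ the same holds because $L$ is bounded. This gives the
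second inequality. At fixed $q$, $P$ grows exponentially in $l$. At fixed $b$
and $l$, $g$ is continuous in $q$, so dominated convergence gives the
continuity of $C_-$. $\square$

\section{Small-charge limit}
\label{sec:small}

As $q\to0$, the modes that contribute have $b$ and $L$ of order one, so that
$l$ is of order $q^{-1/2}$. In the variable $\sigma=-z/z_0$, equation
\eqref{eq:dual} reads
\begin{equation}
\bigl(\sigma(1-z_0\sigma)\phi'\bigr)'
+\left[L+\frac{\epsilon^2\sigma^2(\sigma+1)}{1-z_0\sigma}\right]\phi=0.
\label{eq:scaled}
\end{equation}
Its limit at $z_0=0$ is
\begin{equation}
(\sigma\phi')'+\bigl[L+\epsilon^2\sigma^2(\sigma+1)\bigr]\phi=0,
\qquad \phi(0)=1,\qquad 0\le\sigma<\infty .
\label{eq:limit}
\end{equation}
We consider \eqref{eq:limit} for all real $L$, and define
\begin{equation}
X_0(\epsilon,L)=\pi\lim_{\sigma\to\infty}
\left(\epsilon\sigma^2\phi^2+\frac{\phi'^2}{\epsilon}\right).
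\label{eq:X0}
\end{equation}

\paragraph{Lemma 4: limiting integrand.}
The limit \eqref{eq:X0} exists and is positive for all $\epsilon>0$ and all
real $L$. If $q\to0$ at fixed $b$, with $\lambda z_0\to L\ge0$, then
\begin{equation}
g^\rU,\ g^\rH\ \longrightarrow\ n_-\bigl[X_0(8b/\pi,L)-1\bigr].
\label{eq:glimit}
\end{equation}

\paragraph{Proof.}
For the solution of \eqref{eq:limit} define
\begin{equation}
\mathcal W=1+\frac1\sigma+\frac{L\sigma+1}{\epsilon^2\sigma^4},\qquad
\mathcal E=\frac\pi\epsilon\Bigl(\phi'+\frac\phi\sigma\Bigr)^2
+\pi\epsilon\,\mathcal W\sigma^2\phi^2 .
\end{equation}
For large $\sigma$, $\mathcal W$ decreases to $1$. As in \eqref{eq:Eprime},
$\mathcal E$ then decreases and $\mathcal E/\mathcal W$ increases. The two have
a common positive limit. In particular $\phi=O(1/\sigma)$, and the limit equals
\eqref{eq:X0}.

On bounded $\sigma$ intervals the regular solution of \eqref{eq:scaled} and its
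derivative converge to those of \eqref{eq:limit}. At fixed $\sigma$ we thus
have $\pi E/\eta\to\mathcal E$ and $W/\eta^2\to\mathcal W$. By Lemma~3(i),
every limit point of $X$ lies between $\mathcal E/\mathcal W$ and $\mathcal E$.
Letting $\sigma\to\infty$ gives $X\to X_0$.

Finally, $n_+\to0$ because $a=b/q^2$. Also $\T\to1$ by Lemma~3(iv), because
$(\lambda+1)/(\omega r_+)=O(q)$. Equations \eqref{eq:factor} and \eqref{eq:XZ}
now give \eqref{eq:glimit}. $\square$

\medskip
Together with \eqref{eq:majorant}, this shows that $X_0-1$ is integrable over
$L>0$. We do not need it to have a fixed sign. Its integral is positive because
$1/X_0$ is a spectral density in $L$.

\paragraph{Lemma 5: positivity of the angular integral.}
For every $\epsilon>0$,
\begin{equation}
\int_0^\infty(X_0-1)\,dL\ \ge\ \int_{-\infty}^0\frac{dL}{X_0}\ >\ 0.
\label{eq:sumrule}
\end{equation}

\paragraph{Proof.}
Allow $L$ to be complex, and write \eqref{eq:limit} as $\mathcal D\phi=0$. Fix
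$\sigma_1\ge1$, and let $\xi$ solve $\mathcal D\xi=0$ with
\begin{equation}
\xi(\sigma_1)=\frac1{\sqrt\epsilon\,\sigma_1},\qquad
\xi'(\sigma_1)=i\sqrt\epsilon .
\end{equation}
As $\sigma\to0$ we have $\xi=D\ln\sigma+D_1+o(1)$, with $D$ and $D_1$ entire in
$L$. The constant $D$ equals the Wronskian $\sigma(\phi\xi'-\phi'\xi)$.
Evaluating it at $\sigma_1$ shows that, for real $L$,
\begin{equation}
\pi|D|^2=\pi\left(\epsilon\sigma_1^2\phi(\sigma_1)^2
+\frac{\phi'(\sigma_1)^2}\epsilon\right)\longrightarrow X_0
\qquad(\sigma_1\to\infty).
\label{eq:Dlimit}
\end{equation}
The current $\im(\bar\xi\sigma\xi')$ equals $1$ at $\sigma_1$ and has
derivative $-|\xi|^2\im L$. Hence
\begin{equation}
\im(\bar D_1D)=1+\im L\int_0^{\sigma_1}|\xi|^2d\sigma .
\end{equation}
In particular $D\ne0$ for $\im L\ge0$. In that half-plane put $\mu=-D_1/D$ and
$u=\xi/D$. Then $u=\ln\sigma-\mu+o(1)$, and
\begin{equation}
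\im\mu=\frac1{|D|^2}+\im L\int_0^{\sigma_1}|u|^2d\sigma .
\label{eq:weyl}
\end{equation}
A nonnegative harmonic function that is continuous up to the real axis
dominates the Poisson integral of its boundary values. For $y>0$ this gives
\begin{equation}
\int_{-\infty}^\infty\frac{y}{L^2+y^2}\,\frac{dL}{\pi|D|^2}\le\im\mu(iy).
\label{eq:poisson}
\end{equation}

We now estimate $\mu(iy)$ for large $y$, uniformly in $\sigma_1$. The modified
Bessel function $u_0=-2K_0(2\sqrt{-iy\sigma})$ solves
$(\sigma u_0')'+iyu_0=0$ and decays exponentially in $\sqrt{y\sigma}$. Near
$\sigma=0$,
\begin{equation}
u_0=\ln\sigma-\mu_0+o(1),\qquad
\mu_0=-\ln(-iy)-2\gamma_{\rm E},\qquad \im\mu_0=\frac\pi2 .
\end{equation}
Let $\theta$ be a smooth cutoff that equals $1$ on $[0,\frac12]$ and vanishes
near $1$. The potential in \eqref{eq:limit} is $O(\sigma^2)$ on $[0,1]$, and
$\int_0^\infty\sigma^4|u_0|^2d\sigma$ is proportional to $y^{-5}$. The terms
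containing derivatives of $\theta$ are exponentially small in $\sqrt y$. Thus
$\|\mathcal D(\theta u_0)\|=O(y^{-5/2})$ in $L^2(0,1)$. Green's identity gives
\begin{equation}
\mu-\mu_0=\int_0^1u\,\mathcal D(\theta u_0)\,d\sigma ,
\end{equation}
while \eqref{eq:weyl} gives $\|u\|^2\le y^{-1}\im\mu$. Hence
$|\im\mu-\pi/2|\lesssim y^{-3}\sqrt{\im\mu}$. It follows that
$\im\mu(iy)=\pi/2+O(y^{-3})$, uniformly in $\sigma_1\ge1$.

Let $\sigma_1\to\infty$ in \eqref{eq:poisson}, using \eqref{eq:Dlimit} and
Fatou's lemma, and multiply by $y$. With $w_y=y^2/(L^2+y^2)$ and
$\int_0^\infty w_y\,dL=\pi y/2$, the result is
\begin{equation}
\int_0^\infty w_y\Bigl(1-\frac1{X_0}\Bigr)dL
\ \ge\ \int_{-\infty}^0\frac{w_y}{X_0}\,dL-O(y^{-2}).
\end{equation}
Since $X_0-1\ge1-1/X_0$, we may replace the bracket on the left by $X_0-1$.
Now let $y\to\infty$, by dominated convergence on the left and monotone
convergence on the right. $\square$

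\paragraph{Proposition 3: small-charge law.}
In both the Unruh and Hartle--Hawking states,
\begin{equation}
\lim_{q\to0}\,qC_-=c_*:=\frac1{8\pi^3}\int_0^\infty\frac{b\,db}{e^{2b}-1}
\int_0^\infty\bigl[X_0(8b/\pi,L)-1\bigr]dL,
\label{eq:small}
\end{equation}
and $0<c_*<\infty$.

\paragraph{Proof.}
The interval $[l^2z_0,(l+1)^2z_0)$ has length $(2l+1)z_0$ and contains
$\lambda z_0$. Thus $z_0\sum_l(2l+1)g$ is the integral over $L>0$ of a step
function. This step function converges pointwise to \eqref{eq:glimit}, and
\eqref{eq:majorant} supplies a majorant that is integrable in $(b,L)$. Since
$z_0\sim4q$, dominated convergence gives \eqref{eq:small} with $c_*$ finite.
Lemma~5 gives $c_*>0$. $\square$

\medskip
For the four-dimensional flux at the Cauchy horizon this means
\begin{equation}
\langle T_{vv}\rangle\sim\frac{c_*}{16\pi}\frac{r_+^3}{r_-^7}
\sim\frac{64c_*}{\pi}\frac{M^{10}}{Q^{14}}\qquad(Q/M\to0).
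\end{equation}
In the same limit the Polyakov coefficients of both states tend to
$-1/(48\pi)$.

\section{Near-extremal limit}
\label{sec:extremal}

Let $\delta=\sqrt{1-Q^2/M^2}=(1-q)/(1+q)$. At fixed $b$, as $\delta\to0$,
\begin{equation}
z_0=\delta^{-2}-1,\qquad \pi\eta\sim2\delta b,\qquad
\omega r_+\sim\frac{\delta b}{\pi}.
\end{equation}

\paragraph{Proposition 4: near-extremal coefficients.}
As $\delta\to0$,
\begin{equation}
C_-^\rU\sim-\frac{\delta^2}{120\pi},\qquad
C_-^\rH\sim-\frac{2\delta^3}{15\pi}.
\label{eq:extremal}
\end{equation}

\paragraph{Proof.}
We have $n_--n_+=\frac12(\coth b-\coth a)$ and $a-b=2\pi\eta$. The mean value
theorem gives
\begin{equation}
n_--n_+\le\frac{\pi\eta}{\sinh^2b},\qquad
n_--n_+\sim\frac{2\delta b}{\sinh^2b}.
\label{eq:ndiff}
\end{equation}

For $l\ge1$, Lemma~3(ii) with $s=\frac12$ gives
$|A|^2\lesssim(1+\lambda+b^2)/\sinh^2b$. Lemma~3(iii) and $P\ge z_0^l$ give
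\begin{equation}
\T\le(n_+Z)^{-7/8}\le\bigl[b(e^{2a}-1)\bigr]^{7/8}z_0^{-7l/4}.
\end{equation}
Insert these in $|g|\le\T[n_-+(1+n_-)|A|^2]$ and take $q^2\ge15/16$. Apart from
a factor $(1+\lambda)z_0^{-7l/4}$, the bound on $b|g|$ is $O(b^{-1/4})$ at
small $b$ and decays exponentially at large $b$, uniformly in $q$. All modes
with $l\ge1$ together therefore contribute $O(\delta^{7/2})$.

For $l=0$, Lemma~3(ii) gives $|A|^2\lesssim\delta^2b^2/\sinh^2b$. Lemma~3(iv)
gives $\T\lesssim\delta^2b^2$ and $\T\sim4\delta^2b^2/\pi^2$. The terms of
\eqref{eq:factor} that contain $|A|^2$ thus contribute $O(\delta^4)$. For the
remaining terms, \eqref{eq:ndiff} and dominated convergence give
\begin{equation}
C_-^\rU\sim-\frac{2\delta^2}{\pi^5}\int_0^\infty\frac{b^3\,db}{e^{2b}-1},
\qquad
C_-^\rH\sim-\frac{4\delta^3}{\pi^5}\int_0^\infty\frac{b^4\,db}{\sinh^2b}.
\end{equation}
The integrals equal $\pi^4/240$ and $\pi^4/30$. $\square$

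\medskip
The first relation is equivalent to
$\langle T_{vv}\rangle^\rU\sim-\delta^4/(480\pi^2M^4)$. This agrees with
\cite[eq.~(III.6)]{ZO} and is an independent check of Proposition~1. The second
gives
\begin{equation}
\langle T_{vv}\rangle^\rH\sim-\frac{\delta^5}{30\pi^2M^4}.
\end{equation}
Reference \cite{ZO} found the fifth power numerically and extracted the
coefficient $-3.4375\times10^{-3}$. This is within $2\%$ of
$-1/(30\pi^2)\simeq-3.377\times10^{-3}$. A value extracted at nonzero $\delta$
also contains higher-order terms, which are not included in
\eqref{eq:extremal}.

\section{State space and cancellation}
\label{sec:states}

In the Polyakov model the standard states never cancel the leading divergence,
while a bath at the inner-horizon temperature always does \cite{Easson}. The
four-dimensional counterpart of that tuned state is \eqref{eq:gin} with
$n_{\rm in}=n_-$. Both conclusions fail in four dimensions.

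\paragraph{Proposition 5: four-dimensional cancellation.}
\begin{enumerate}
\item[(i)] Each of $C_-^\rU$ and $C_-^\rH$ is positive for all sufficiently
small charges and negative sufficiently near extremality. Each vanishes at some
value $0<|Q|/M<1$, and they never vanish together.
\item[(ii)] For $n_{\rm in}=n_-$ the coefficient is strictly positive at every
nonextremal charge.
\item[(iii)] For all sufficiently small charges, no choice of occupation
numbers $n_{\rm in}\ge0$ cancels the coefficient.
\end{enumerate}

\paragraph{Proof.}
The signs in (i) follow from Propositions~3 and~4, and the zeros from the
continuity in Proposition~2. Equation \eqref{eq:gU} gives $C_-^\rH>C_-^\rU$.
For (ii), equations \eqref{eq:gin}, \eqref{eq:factor} and \eqref{eq:XZ} give
\begin{equation}
g=\T(1+n_-)|A|^2=\T(1+n_-)(n_--n_+)X>0
\end{equation}
for every mode. For (iii), equation \eqref{eq:gin} gives $C_-\ge C_-^\rU$,
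which is positive at small charge. $\square$

\medskip
The tuned bath removes the negative Planck term exactly, mode by mode. What
remains is the spontaneous and stimulated creation of particles in the
interior, which the Polyakov model does not contain.

\section{Rotation and scope}
\label{sec:scope}

Lemma~1 uses only the reality of the radial equation and its exponents, so it
extends to a Kerr black hole with spin parameter $0<a_{\rm K}<M$. In this
section $r_\pm$ are the Kerr horizon radii, and
\begin{equation}
\omega_\pm=\omega-\frac{ma_{\rm K}}{2Mr_\pm},\qquad
\kappa_\pm=\frac{d}{4Mr_\pm},\qquad
a=\frac{\pi\omega_+}{\kappa_+},\qquad b=\frac{\pi\omega_-}{\kappa_-}.
\end{equation}
The amplitudes $\rho,A,B$ are defined as before for
$\psi=(r^2+a_{\rm K}^2)^{1/2}R$, with frequency $\omega_\pm$ at $r_\pm$. Put
$\T=1-|\rho|^2$, which is negative for superradiant modes, and
$\varkappa=\omega_-/\omega_+$. Then $\varkappa(|B|^2-|A|^2)=1$. The Unruh flux
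of \cite[eqs.~(7) and (12)]{ZCOO} is
\begin{align}
\langle T_{vv}\rangle^\rU&=\int_0^\infty d\omega\sum_{l,m}
\frac{[S^\omega_{lm}(\theta)]^2}{8\pi^2(r_-^2+a_{\rm K}^2)}\,\omega_-\,G,\\
G&=\varkappa\Bigl[(|A|^2+|\rho B|^2)\coth a+2\re(\rho AB)\csch a+\T|B|^2\Bigr]
-\coth b,
\label{eq:kerrG}
\end{align}
where $S^\omega_{lm}$ are the spheroidal functions.

\paragraph{Proposition 6: factorization on Kerr.}
For $\omega>0$ and $\omega_\pm\ne0$,
\begin{equation}
G=2\T\left(\frac{\omega_-}{\omega_+}|A|^2
-\frac1{e^{2\pi\omega_-/\kappa_-}-1}\right).
\end{equation}

\paragraph{Proof.}
The Kerr radial equation is real, its only finite singular points are $r_\pm$,
and its outgoing solution behaves as $e^{i\omega r}r^{-1+2iM\omega}$. The
relation $a-b=4\pi M\omega$ still holds. In the proof of Lemma~1, the currents
evaluated at $r_\pm$ now carry the factors $\omega_\pm$. The left sides of
\eqref{eq:J2} and \eqref{eq:J3} are therefore multiplied by $\varkappa$, and
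\begin{equation}
\varkappa|\nu_-|^2\csch a=2(1+n_-)(1-\T).
\end{equation}
The bracket in \eqref{eq:kerrG} equals $|\nu_-|^2\csch a+|A|^2+(2\T-1)|B|^2$.
Using $\varkappa|B|^2=1+\varkappa|A|^2$ and $\coth b=1+2n_-$, we obtain
$G=2\T(\varkappa|A|^2-n_-)$. $\square$

\medskip
For Kerr this is an identity between integrands; we make no claim about the
sign of the sum. Throughout, the background is fixed and the renormalized mode
sums are taken from \cite{ZLO,ZCOO}. A zero of $C_-$ removes the $V_-^{-2}$
term and leaves weaker divergences possible. We have not proved that the zero
in Proposition~5 is unique, and our estimates do not locate it. For its
position we rely on the numerical values of \cite{ZLO}.

\section{Discussion}
\label{sec:discussion}

The four-dimensional Cauchy-horizon coefficient depends on only two
probabilities per mode, the greybody factor and the interior reflection
coefficient. In the Unruh state its sign records whether the interior creates
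more or fewer quanta than a thermal distribution at the inner-horizon
temperature, on average over the modes that the black hole absorbs.

Near extremality interior reflection is weak and the Planck term wins. The sign
then agrees with the Polyakov model, although the greybody factor makes the
coefficient much smaller. At small charge about $r_+/r_-$ angular modes
contribute, and the spectral inequality \eqref{eq:sumrule} makes particle
creation win. The leading quantum stress then has the focusing sign, and no
population of the incoming modes can remove it. Backreaction studies based on
the Polyakov tensor in the Unruh or Hartle--Hawking state therefore start, in
this regime, from a source of the opposite sign to that of the
four-dimensional scalar field.

\appendix

\section{Laplace transform and proof of Lemma 2}
\label{app:transform}

We use the standard asymptotic theory of linear equations near singular points,
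and Watson's lemma \cite{Olver}. Substituting $R=e^{i\omega x}h$ in
\eqref{eq:radial} gives
\begin{equation}
(\Delta h')'+2i\omega r(rh)'-\lambda h=0.
\label{eq:h}
\end{equation}
On the kernel $e^{2i\omega rz}$, the operator in \eqref{eq:h} acts in the same
way as
\begin{equation}
\partial_z\,p\,\partial_z-2i\eta\,z\,\partial_z\,z-4\omega^2Q^2z^2-\lambda .
\end{equation}
By \eqref{eq:dual}, the transpose of this operator annihilates
\begin{equation}
\varphi(z)=e^{-i\eta z}(1+z)^{i\eta}\phi(z).
\end{equation}
This function is analytic and of exponential type in the plane cut along
$(-\infty,-1]$, and it is $O(1/z)$ on the positive axis. The boundary terms at
$z=0$ vanish, so
\begin{equation}
h(r)=-2i\omega\int_0^\infty e^{2i\omega rz}\varphi(z)\,dz,\qquad\im r>0,
\label{eq:laplace}
\end{equation}
solves \eqref{eq:h}. Moreover $h\sim1/r$ as $r\to i\infty$. Hence
$R_1:=e^{i\omega x}h$ is the decaying solution $R^{\rm up}/\tau$.

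\paragraph{Greybody factor.}
As $z\to+\infty$, equation \eqref{eq:W} gives
\begin{equation}
\varphi=c_+e^{-2i\omega r_+z}z^{-1+ia/\pi}
+c_-e^{-2i\omega r_-z}z^{-1-ib/\pi}+O(z^{-2}),
\qquad 4|c_\pm|^2=\frac Z{\pi k}.
\end{equation}
Set $r=r_++iy$ in \eqref{eq:laplace} and let $y\to0^+$. The $c_+$ term gives
$-2i\omega c_+\Gamma(ia/\pi)(2\omega y)^{-ia/\pi}$, up to a part that has a
limit, and all other terms have limits. On the other hand,
\begin{equation}
h=\frac{1+\rho e^{-2i\omega x}}{\tau r_+}+o(1),\qquad
|e^{-2i\omega x}|\to e^{a/2}.
\end{equation}
Compare the oscillating parts, using $|\Gamma(ia/\pi)|^2=\pi^2/(a\sinh a)$ and
$ka=2\pi\omega^2r_+^2$. We find
\begin{equation}
\frac1\T-1=\frac{|\rho|^2}{|\tau|^2}
=\omega^2r_+^2\,\frac Z{\pi k}\,\frac{\pi^2e^{-a}}{a\sinh a}=n_+Z .
\end{equation}

\paragraph{Interior reflection.}
Let $\mathcal M$ denote continuation counterclockwise around both horizons. It
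has determinant one, because $\Delta$ times the Wronskian is constant. We
compute its trace in two ways, writing $\beta=a-b=2\pi\eta$.

First, $\mathcal M$ is conjugate to the product of the monodromies about $r_+$
and $r_-$. These multiply the local solutions $e^{\pm i\omega r_*}$ by
$e^{\mp a}$ at $r_+$ and by $e^{\pm b}$ at $r_-$. The two bases are related by
$A$ and $B$, so
\begin{equation}
\tr\mathcal M=2|B|^2\cosh(a-b)-2|A|^2\cosh(a+b)
=2\cosh\beta-4|A|^2\sinh a\sinh b .
\label{eq:trace1}
\end{equation}

Second, for large $|r|$ we continue \eqref{eq:laplace} by rotating the contour
to $\arg z=\pi/2-\arg r$. At $\arg r=-\pi/2$ and $\arg r=3\pi/2$ the contour
lies on the upper and lower edge of the cut, respectively. Call the resulting
functions $h_+$ and $h_-$.

As $z\to-1$ from the right, $\phi$ is a real combination of $(1+z)^{\pm i\eta}$
times analytic functions, with total amplitude $\sqrt{X/(\pi\eta)}$. Thus
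\begin{equation}
\varphi=c_0(1+z)^{2i\eta}\bigl[1+O(1+z)\bigr]+\text{analytic},
\qquad 4|c_0|^2=\frac X{\pi\eta}.
\end{equation}
The jump of $(1+z)^{2i\eta}$ across the cut has modulus $2\sinh\beta$. At
$r=-iy$ with $y\to\infty$, Watson's lemma gives
\begin{equation}
|h_--h_+|\sim2|c_0|\sinh\beta\;|\Gamma(1+2i\eta)|\,\frac{e^{-2\omega y}}y .
\end{equation}
The solution $e^{i\omega x}(h_--h_+)$ therefore decays as $r\to-i\infty$. It
must equal $SR_2$ for a constant $S$, where $R_2(r)=\overline{R_1(\bar r)}$.
On this ray $|R_2|\sim|e^{-i\omega x}|/y$ and
$|e^{2i\omega x}|\sim e^{2\omega y+\beta/2}$. Since
$|\Gamma(1+2i\eta)|^2=\beta/\sinh\beta$, we obtain
\begin{equation}
|S|^2=2Xe^\beta\sinh\beta .
\end{equation}
One circuit multiplies $e^{i\omega x}$ by $e^{-\beta}$. This and complex
conjugation give
\begin{equation}
\mathcal MR_1=e^{-\beta}(R_1+SR_2),\qquad
\mathcal M^{-1}R_2=e^{-\beta}(R_2+\bar SR_1).
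\end{equation}
Apply $\mathcal M^{-1}$ to the first relation and use
$\mathcal M+\mathcal M^{-1}=\tr\mathcal M$. The result is
\begin{equation}
\tr\mathcal M=2\cosh\beta-e^{-\beta}|S|^2=2\cosh\beta-2X\sinh\beta .
\label{eq:trace2}
\end{equation}
Comparing \eqref{eq:trace1} and \eqref{eq:trace2} gives
\begin{equation}
|A|^2=\frac{\sinh(a-b)}{2\sinh a\sinh b}\,X=(n_--n_+)X .
\end{equation}
This completes the proof. $\square$

\section{Mode estimates and proof of Lemma 3}
\label{app:bounds}

Put $\Omega^2=k^2z^3(z-z_0)-\lambda p$, which can have either sign. Equation
\eqref{eq:dual} becomes $p(p\phi')'+\Omega^2\phi=0$, and
\begin{equation}
z^2E=\bigl[(z+1)\phi+p\phi'\bigr]^2+(\Omega^2+z+1)\phi^2 .
\label{eq:Eexplicit}
\end{equation}

\paragraph{Part (i).}
For $z=-s$ with $0<s<1$,
\begin{equation}
W=k^2\Bigl(1+\frac{z_0}s\Bigr)+\lambda\frac{1-s}{s^3}+\frac{1-s}{s^4}
\end{equation}
decreases in $s$ to $\eta^2$. By \eqref{eq:Eprime}, $E$ decreases and $E/W$
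increases with $s$. This is (i).

\paragraph{Part (ii).}
The function $\Omega^2=k^2s^3(s+z_0)+\lambda s(1-s)$ is positive and increasing
for $0<s\le\frac12$. On that interval $\phi^2+(p\phi')^2/\Omega^2$ decreases
from its initial value $1$. Equation \eqref{eq:Eexplicit} then gives
$s^2E\le3+2\Omega^2$, and the first claim follows from (i). For $l=0$,
$\Omega^2$ increases on all of $(0,1)$, with limit $\eta^2$. Letting $s\to1$ in
\eqref{eq:Eexplicit} gives $\lim E\le\eta^2$, so $X\le\pi\eta$.

\paragraph{Part (iii).}
We have
\begin{equation}
z^5W'=k^2z_0z^3+\lambda z(2z+3)-(3z+4),
\end{equation}
so $E$ is increasing wherever $\lambda z\ge\frac32$.

On $[0,z_0]$, equation \eqref{eq:dual} has the form
$(p\phi')'=(\lambda+U)\phi$ with $U\ge0$. The case $U=0$ is solved by
$P_l(1+2z)$. Iterating the corresponding Volterra equation, whose kernel is
positive, gives $\phi\ge P_l(1+2z)$ and $\phi'\ge0$. The function
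$w=p\phi'/\phi$ is then nonnegative and satisfies $w'\ge\lambda-w^2/p$. Compare
it with $w_0=\sqrt{\lambda p}-(z+1)$, for which
\begin{equation}
w_0'+\frac{w_0^2}p-\lambda
=\frac1z-\sqrt{\frac\lambda p}\,\Bigl(z+\frac32\Bigr).
\end{equation}
The right side is negative wherever $w_0\ge0$, since there
$\sqrt{\lambda/p}\ge1/z$. As $w-w_0=1$ at $z=0$, a first point with $w=w_0$ is
impossible. Thus $w+z+1\ge\sqrt{\lambda p}$ on $[0,z_0]$.

At $z_0$ we have $\Omega^2=-\lambda p$, so \eqref{eq:Eexplicit} gives
$z_0^2E\ge(z_0+1)P^2$. If $\lambda z_0\ge\frac32$, then $E$ increases beyond
$z_0$, and
\begin{equation}
Z\ge\frac{\pi(z_0+1)}{kz_0^2}P^2=\frac{\pi^2(1+q)^2}{8b}P^2\ge\frac{P^2}b .
\end{equation}

If instead $l\ge1$ and $k\le1$, the first positive zero $z_1$ of $\Omega^2$
satisfies $z_1>1$. Up to that point $\phi\ge1$ and $\phi'\ge0$, so
\eqref{eq:Eexplicit} gives $E(z_1)\ge1$. Since $\lambda z_1>2$, $E$ increases
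afterwards, and $Z\ge\pi/k$.

\paragraph{Part (iv).}
Use units with $r_+=1$, and shift $r_*$ so that it vanishes at $r=2$. With
$y=r-1$ one has
\begin{equation}
0\le V_0\le\frac{2y(y+d)^2}{r^6}.
\end{equation}
For $y\le1$,
\begin{equation}
|r_*|\le4\int_y^1\frac{dy'}{y'(y'+d)}\le12\bigl[y(y+d)^2\bigr]^{-1/3}.
\end{equation}
For $y\ge1$ one has $V_0\le2r^{-3}$ and $r_*\le4r$. Hence
$V_0\lesssim(1+|r_*|)^{-3}$, uniformly in $q$.

The Volterra equations for the two Jost solutions \cite{DT} then show that
their values and derivatives at $r_*=0$ are bounded and continuous at
$\omega=0$, uniformly in $q$. At $\omega=0$ the Jost solutions are $r$ and
$r\int_r^\infty dr'/\Delta$, and their Wronskian has modulus $1$. Since $\T$
equals $4\omega^2$ divided by the squared modulus of the Wronskian,
$\T/(4\omega^2)\to1$ uniformly. Boundedness of this ratio at all frequencies
follows from $\T\le1$.

For general $l$, the Volterra series gives
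$|\tau|^{-1}\le\exp\bigl(\omega^{-1}\int V_l\,dr_*\bigr)$. Since $f'\ge0$
outside the horizon,
\begin{equation}
\int V_l\,dr_*=\int_{r_+}^\infty\Bigl(\frac\lambda{r^2}+\frac{f'}r\Bigr)dr
\le\frac{\lambda+1}{r_+}.
\end{equation}
This proves the last claim. $\square$

\end{document}
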